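\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{A short proof that the Choi--Lam quadratic form is extremal and not polyconvex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi and Lam, and of Harutyunyan and Milton, that an explicit quadratic form on $3\times3$ matrices is quasiconvex, not polyconvex, and extremal. The form involves six entries, which on rank-one matrices satisfy one cubic equation. Extremality follows from the Lagrange multiplier rule at seven points of this cubic.
\end{abstract}

\section{Introduction}
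\label{sec:intro}

Quasiconvexity entered the calculus of variations with Morrey's paper of 1952 \cite{Mor}, and the stronger condition of polyconvexity with Ball's paper of 1977 \cite{Ball}. For a quadratic form $f$ on $\mathbb R^{N\times n}$ both conditions are algebraic, see \cite[Chapter 5]{Dac}. The form is quasiconvex if and only if $f(x\otimes y)\geq0$ for all $x\in\mathbb R^N$ and $y\in\mathbb R^n$, and it is a null-Lagrangian if and only if $f(x\otimes y)=0$ for all such $x,y$. It is polyconvex if and only if it is a null-Lagrangian plus a sum of squares of linear forms. These standard descriptions are all that we take from the theory. Terpstra \cite{Ter} showed that quasiconvex quadratic forms need not be polyconvex when $N,n\geq3$, and Choi \cite{Choi} and Serre \cite{Ser} gave explicit examples.

Milton \cite{Mil} was led to extremal quasiconvex forms by the search for the best bounds on the effective tensors of composites. Harutyunyan and Milton \cite{HM} distinguish three meanings of the term.

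\begin{Definition}
A quasiconvex quadratic form $Q$ is extremal
\begin{itemize}
\item[(1)] in the first sense, if $Q-\ell^2$ is not quasiconvex for any linear form $\ell\neq0$;
\item[(2)] in the second sense, if every quadratic form $f$ such that $f$ and $Q-f$ are quasiconvex is a multiple of $Q$ plus a null-Lagrangian;
\item[(3)] in the third sense, if both (1) and (2) hold.
\end{itemize}
\end{Definition}

Our subject is the main theorem of \cite{HM}. In the language of nonnegative biquadratic forms it had been proved in 1977 by Choi and Lam \cite{CL}; see \cite{HH} for the history.

\begin{Theorem}
\label{th:main}
Let
$$
Q(\xi)=\xi_{11}^2+\xi_{22}^2+\xi_{33}^2-2(\xi_{11}\xi_{22}+\xi_{22}\xi_{33}+\xi_{33}\xi_{11})+\xi_{12}^2+\xi_{23}^2+\xi_{31}^2,
\qquad \xi\in\mathbb R^{3\times3}.
$$
Then $Q$ is
\begin{itemize}
\item[(i)] quasiconvex,
\item[(ii)] not polyconvex,
\item[(iii)] extremal in each of the three senses.
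\end{itemize}
\end{Theorem}

As in \cite{HM}, a rescaling turns this example into a family.

\begin{Corollary}
\label{co:family}
Theorem~\ref{th:main} remains true when $\xi_{12}^2+\xi_{23}^2+\xi_{31}^2$ is replaced by $\alpha\xi_{12}^2+\beta\xi_{23}^2+\gamma\xi_{31}^2$, for any positive $\alpha,\beta,\gamma$ with product $1$.
\end{Corollary}

The difficult part is (iii). In \cite{HM}, Harutyunyan and Milton reduce a quasiconvex form that can be subtracted from $Q$ to a symmetric $6\times6$ matrix. They then determine its $21$ entries through limits, a case distinction, inequalities for minors and two expansions of a sextic determinant. In \cite{HH}, Harutyunyan and Hovsepyan prove a general criterion, by a considerably longer argument, which reduces (iii) to the extremality of a ternary sextic. In \cite{BS}, Buckley and \v Sivic prove the extremality of related forms by solving the linear equations which say that a biquadratic form is stationary at prescribed zeros; see also \cite[Proposition 2.2]{HA}. At the zeros of $Q(x\otimes y)$ these equations do not suffice, since they leave four free parameters \cite[Section 3]{BS}.

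We too use stationarity at zeros, but we use it on the hypersurface
$$\xi_{11}\xi_{22}\xi_{33}=\xi_{12}\xi_{23}\xi_{31}$$
in $\mathbb R^6$. There $Q$ has three zeros that come from no rank-one matrix. Together with four ordinary zeros they span $\mathbb R^6$, and the symmetry of the unknown matrix makes the seven Lagrange multipliers equal. This determines the whole matrix at once, with no determinants, no cases and no system of equations for its entries.

This multiplier argument is our contribution. The reduction to six variables, which we prove below, is Step~1 in \cite{HM} and is in the spirit of Reznick's use of Newton polytopes \cite{Rez}. Viewing a polynomial as a quadratic form on a variety parametrized by monomials is also a known device, see \cite{BSV}. Section~\ref{sec:subtract} contains the multiplier argument, and in Section~\ref{sec:properties} we prove the theorem and its corollary.

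\section{Quadratic forms that can be subtracted from $Q$}
\label{sec:subtract}

In this section we prove the following lemma, from which (ii) and (iii) will both follow.

\begin{Lemma}
\label{lem:main}
Let $f$ be a quadratic form on $\mathbb R^{3\times3}$ such that
\begin{equation}
\label{between}
0\leq f(x\otimes y)\leq Q(x\otimes y)\quad\text{for all}\quad x,y\in\mathbb R^3.
\end{equation}
Then there is a constant $\lambda$ such that $f(x\otimes y)=\lambda Q(x\otimes y)$ for all $x,y\in\mathbb R^3$.
\end{Lemma}

We write points of $\mathbb R^6$ as $z=(a_1,a_2,a_3;b_1,b_2,b_3)$, and associate with $x,y\in\mathbb R^3$ the point
\begin{equation}
\label{z}
z=(x_1y_1,\,x_2y_2,\,x_3y_3;\ x_1y_2,\,x_2y_3,\,x_3y_1).
\end{equation}
It lies on the hypersurface
$$X=\{z\in\mathbb R^6: P(z)=0\},\qquad P(z)=a_1a_2a_3-b_1b_2b_3.$$
Moreover $Q(x\otimes y)=z\cdot Tz$, where $T$ is the symmetric matrix given by
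$$Tz=(a_1-a_2-a_3,\ a_2-a_3-a_1,\ a_3-a_1-a_2;\ b_1,\ b_2,\ b_3).$$

\noindent\textbf{Proof of Lemma~\ref{lem:main}.} We proceed in three steps.

\medskip
\noindent\textbf{Step 1.} \emph{There is a symmetric $6\times6$ matrix $A$ such that $f(x\otimes y)=z\cdot Az$, with $z$ as in~\eqref{z}.}

\smallskip
\noindent\textbf{Proof of Step 1.} Call the positions $(1,3)$, $(2,1)$, $(3,2)$, which do not occur in $Q$, \emph{absent}. If $(i,j)$ is absent, then by \eqref{between} the nonnegative polynomial $f(x\otimes y)$ vanishes at the pair of coordinate vectors $(e_i,e_j)$, and hence so does its gradient. This says that it contains no monomial $x_iy_jx_ky_l$ with $k=i$ or $l=j$.

Now let $(x_iy_j)(x_ky_l)$ be a monomial that it does contain. If neither $(i,j)$ nor $(k,l)$ is absent, both factors are coordinates of $z$. If, say, $(i,j)$ is absent, then $k\neq i$ and $l\neq j$, and we regroup the monomial as $(x_iy_l)(x_ky_j)$. Both new factors are coordinates of $z$, because $(i,j)$ is the only absent position in its row and in its column.

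\medskip
\noindent\textbf{Step 2.} \emph{We have $0\leq z\cdot Az\leq z\cdot Tz$ for all $z\in X$.}

\smallskip
\noindent\textbf{Proof of Step 2.} A point of $X$ with no zero coordinate has the form \eqref{z}, with
$$y=\Big(1,\ \frac{b_1}{a_1},\ \frac{b_1b_2}{a_1a_2}\Big),\qquad x_i=\frac{a_i}{y_i},$$
so at such a point the claim is \eqref{between}. At any other point of $X$ both $a_1a_2a_3$ and $b_1b_2b_3$ vanish. An arbitrarily small change of the zero coordinates makes these two products equal to the same small positive number, so the claim follows by continuity.

\medskip
\noindent\textbf{Step 3.} \emph{The matrix $A$ is a multiple of $T$.}

\smallskip
\noindent\textbf{Proof of Step 3.} Let $p$ run over the three points obtained from $(1,1,0;0,0,0)$ by permuting the first three coordinates. Let $q$ run over the four points $(1,1,1;\varepsilon)$, where $\varepsilon\in\{-1,1\}^3$ and $\varepsilon_1\varepsilon_2\varepsilon_3=1$. These seven points lie on $X$, and up to the permutation just mentioned we have
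$$
\begin{array}{c|c|c}
z & Tz & \nabla P(z)\\ \hline
(1,1,0;\,0,0,0) & (0,0,-2;\,0,0,0) & (0,0,1;\,0,0,0)\\
(1,1,1;\,\varepsilon) & (-1,-1,-1;\,\varepsilon) & (1,1,1;\,-\varepsilon)
\end{array}
$$
At each of them $z\cdot Tz=0$, so by Step~2 each of them minimizes $z\cdot Az$ on $X$. At each of them $\nabla P(z)$ is nonzero and is a multiple of $Tz$. The Lagrange multiplier rule therefore gives numbers $\lambda_p$ and $\lambda_q$ with
$$Ap=\lambda_pTp,\qquad Aq=\lambda_qTq.$$
For every $p$ and every $q$ the table shows that $q\cdot Tp=p\cdot Tq=-2$. Since $A$ is symmetric,
$$-2\lambda_p=q\cdot Ap=p\cdot Aq=-2\lambda_q.$$
Thus the seven multipliers have a common value $\lambda$, and $A-\lambda T$ annihilates all seven points. These points span $\mathbb R^6$, because the points $p$ span $\mathbb R^3\times\{0\}$ and the vectors $\varepsilon$ span $\mathbb R^3$. Hence $A=\lambda T$, which proves the lemma. \qed

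\begin{Remark}
The point $(1,1,0;0,0,0)$ is not of the form \eqref{z}, since $x_1y_1=x_2y_2=1$ forces $x_1y_2\neq0$. It is the limit of the points \eqref{z} for $x=(t,1,0)$ and $y=(1/t,1,0)$ as $t\to0$. A limit of this kind is used in Step~2 of \cite{HM} to find a $3\times3$ block of $A$. The advantage of $X$ is that the limit is a smooth point of it, at which one can differentiate.
\end{Remark}

\section{The three properties of $Q$}
\label{sec:properties}

We first note that Corollary~\ref{co:family} follows from Theorem~\ref{th:main}. The form in the corollary is $Q(D\xi D^{-1})$, where $D=\operatorname{diag}(\sqrt{\alpha\beta},\sqrt\beta,1)$. The invertible linear map $\xi\mapsto D\xi D^{-1}$ takes the set of rank-one matrices onto itself, so it preserves quasiconvexity, null-Lagrangians, polyconvexity and each kind of extremality.

For part (i) of the theorem we borrow the folklore proof of the competition inequality $a^2+b^2+c^2+2abc+1\geq2(ab+bc+ca)$ for positive $a,b,c$.

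\medskip
\noindent\textbf{Proof of Theorem~\ref{th:main}.} For (i) it suffices to show that
$$z\cdot Tz=a_1^2+a_2^2+a_3^2-2(a_1a_2+a_2a_3+a_3a_1)+b_1^2+b_2^2+b_3^2$$
is nonnegative at the points \eqref{z}. Replacing all $x_i$ and $y_i$ by their absolute values does not increase this expression. By continuity and homogeneity we may therefore assume that all $a_i,b_i$ are positive and that $a_1a_2a_3=b_1b_2b_3=1$. Then $b_1^2+b_2^2+b_3^2\geq3$ by the inequality of arithmetic and geometric means. Two of the $a_i$ are both at least $1$ or both at most $1$, and by symmetry we may take them to be $a_1$ and $a_2$. Using $a_1a_2a_3=1$ we get
\begin{align*}
z\cdot Tz&\geq a_1^2+a_2^2+a_3^2-2(a_1a_2+a_2a_3+a_3a_1)+3\\
&=(a_1-a_2)^2+(a_3-1)^2+2a_3(a_1-1)(a_2-1)\geq0.
\end{align*}

For (ii) we begin by showing that $Q$ is extremal in the first sense. Let $\ell$ be a linear form such that $Q-\ell^2$ is quasiconvex. By Lemma~\ref{lem:main}, $\ell(x\otimes y)^2=\lambda Q(x\otimes y)$ for all $x,y$. Choose $y=(y_1,y_2,0)\neq0$ with $\ell(e_1\otimes y)=0$. Since $Q(e_1\otimes y)=y_1^2+y_2^2>0$, we get $\lambda=0$. So $\ell$ vanishes on all rank-one matrices, and $\ell=0$.

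If now $Q$ were a null-Lagrangian plus $\sum_k\ell_k^2$, then every $Q-\ell_k^2$ would be quasiconvex. Every $\ell_k$ would be zero and $Q$ would be a null-Lagrangian, contrary to $Q(e_1\otimes e_1)=1$.

For (iii) only the second sense remains. If $f$ and $Q-f$ are quasiconvex, then \eqref{between} holds. By Lemma~\ref{lem:main} the form $f-\lambda Q$ vanishes on rank-one matrices for some $\lambda$, so it is a null-Lagrangian. Thus $Q$ is extremal in the first and second senses, and hence in the third. \qed

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977), 337--403.

\bibitem{BSV} G. Blekherman, G.~G. Smith and M. Velasco, Sums of squares and varieties of minimal degree, \emph{J. Amer. Math. Soc.} 29 (2016), 893--913.

\bibitem{BS} A. Buckley and K. \v Sivic, New examples of extremal positive linear maps, arXiv:1611.09513.

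\bibitem{Choi} M.-D. Choi, Positive semidefinite biquadratic forms, \emph{Linear Algebra Appl.} 12 (1975), 95--100.

\bibitem{CL} M.-D. Choi and T.-Y. Lam, Extremal positive semidefinite forms, \emph{Math. Ann.} 231 (1977), 1--18.

\bibitem{Dac} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, second edition, Springer, 2008.

\bibitem{HA} D. Harutyunyan and G. Amirkhanyan, Rank-one convexity, polyconvexity, and extremality for three-dimensional elasticity tensors in various symmetry classes, arXiv:2607.21828.

\bibitem{HH} D. Harutyunyan and N. Hovsepyan, On the extreme rays of the cone of $3\times3$ quasiconvex quadratic forms: Extremal determinants vs extremal and polyconvex forms, arXiv:2102.07334.

\bibitem{HM} D. Harutyunyan and G.~W. Milton, Explicit examples of extremal quasiconvex quadratic forms that are not polyconvex, arXiv:1403.3718.

\bibitem{Mil} G.~W. Milton, On characterizing the set of possible effective tensors of composites: the variational method and the translation method, \emph{Comm. Pure Appl. Math.} 43 (1990), 63--125.

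\bibitem{Mor} C.~B. Morrey, Quasi-convexity and the lower semicontinuity of multiple integrals, \emph{Pacific J. Math.} 2 (1952), 25--53.

\bibitem{Rez} B. Reznick, Extremal PSD forms with few terms, \emph{Duke Math. J.} 45 (1978), 363--374.

\bibitem{Ser} D. Serre, Formes quadratiques et calcul des variations, \emph{J. Math. Pures Appl.} 62 (1983), 177--196.

\bibitem{Ter} F.~J. Terpstra, Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung, \emph{Math. Ann.} 116 (1939), 166--180.

\end{thebibliography}
\end{document}
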